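\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{step}{Step}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dv}{\,dV_g}

\title{A short proof of the compactness of Palais--Smale sequences for a Liouville type functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof that normalized Palais--Smale sequences of the Liouville functional on a closed surface are precompact when the parameter is not a multiple of $8\pi$. This is due to Malizia under a Morse index bound, and to Malchiodi, Malizia and Martinazzi in general. One elementary estimate on the Green potential replaces the analysis of necks, clusters and residual mass. No limit equation or classification theorem is needed.
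\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected surface of area one, let $h\in C^1(M)$ be positive and let $\lambda>0$. We consider the mean-field equation
\begin{equation}\label{meanfield}
-\Delta_g u=\lambda\left(\frac{he^u}{\int_M he^u\dv}-1\right),
\end{equation}
which appears in the prescription of Gaussian curvature \cite{KW} and in the statistical mechanics of vortices \cite{CLMP}. It is the Euler--Lagrange equation of
\[
J_\lambda(u)=\frac12\int_M|\nabla u|^2\dv+\lambda\int_M u\dv-\lambda\log\int_M he^u\dv,\qquad u\in H^1(M).
\]
For $\lambda>8\pi$, $\lambda\notin8\pi\N$, solutions were found by min-max methods \cite{ST,DJLW,Dja}. These works avoid general Palais--Smale sequences by means of Struwe's monotonicity trick and the compactness theory for exact solutions \cite{BM,LS,Li}.

Since $J_\lambda$ is invariant under addition of constants, we normalize all sequences by
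\begin{equation}\label{normalization}
\int_M he^{u_n}\dv=1.
\end{equation}
Our purpose is to give a simple proof of the following result.

\begin{thm}\label{main}
Let $\lambda>0$, $\lambda\notin8\pi\N$, and let $(u_n)_n\subseteq H^1(M)$ satisfy \eqref{normalization} and $J_\lambda'(u_n)\to0$ in $H^{-1}(M)$. Then $(u_n)_n$ is bounded in $H^1(M)$, and a subsequence converges strongly to a classical solution of \eqref{meanfield}.
\end{thm}

This contains the main theorem of Malizia \cite[Theorem 1.1]{Mal}, which assumes in addition that $J_\lambda(u_n)$ converges and that the subspaces on which $J_\lambda''(u_n)[w,w]<-\frac1n\|w\|^2$ have bounded dimension. Those assumptions were recently removed by Malchiodi, Malizia and Martinazzi \cite{MMM}, to whom the statement above is due. It follows from their quantization theorem, which we also reprove.

\begin{thm}\label{quant}
Let $0<\lambda_n\to\lambda>0$, and let $(u_n)_n\subseteq H^1(M)$ satisfy \eqref{normalization} and $J_{\lambda_n}'(u_n)\to0$ in $H^{-1}(M)$. Along a subsequence, either $u_n$ converges in $H^1(M)$ to a classical solution of \eqref{meanfield}, or
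\begin{equation}\label{diracs}
\lambda_nhe^{u_n}\dv\rightharpoonup8\pi\sum_{i=1}^j\delta_{x_i}
\end{equation}
for some $j\ge1$ and some points $x_1,\dots,x_j\in M$, not necessarily distinct.
\end{thm}

On planar domains, quantization had been obtained earlier by Ohtsuka and Suzuki \cite{OS} under a stronger assumption on the error term.

\medskip

The proofs in \cite{Mal} and \cite{MMM} follow the scheme of Li and Shafrir \cite{LS}. Bubbles are extracted as limits of rescaled auxiliary functions and identified by the classification of Chen and Li \cite{CL}. One then shows that necks carry no mass, by the index bound in \cite{Mal}, and by $L^p$ bounds, gradient estimates and logarithmic test functions in \cite{MMM}. A neck has to be an annulus free of bubbles, and bubbles may cluster at many scales. Both papers therefore run an induction over clusters, and finish with a separate argument for the mass away from the blow-up points.

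We use instead one inequality, Lemma \ref{key}. It says that if a ball $B_r(a)$ has mass at least $7\pi$, then the points of $B_s(a)$ at which mass is not concentrated below scale $s$ have total mass $O(r/s)$. \emph{Nothing is assumed about the other points of $B_s(a)$.} In particular, there may be other bubbles in any position, because their contribution to the potential has the favourable sign up to a bounded error. It is then enough to compare each point of $M$ with the nearest bubble and to sum a geometric series.

The case $r=s$ of the same lemma is a local $L^2$ bound. It gives compactness when there are no bubbles. It also controls the error in a Pohozaev identity, which yields the value $8\pi$ directly along the sequence. Apart from linear elliptic theory, the proof uses only Trudinger's inequality, without sharp constant.

Several ingredients are borrowed. The comparison of $u_n$ with a Green potential is used in \cite{Mal,MMM}, and scales are defined by a fixed amount of mass in \cite{Mch,Mal}. The use of Jensen's inequality on balls of small mass comes from Brezis and Merle \cite{BM}. The principle that a large inner mass forces decay underlies the known neck estimates, see \cite{LS,Mch,MMM}. The symmetrized Pohozaev identity comes from \cite{SS,OS}, and the selection of bubbles by a weighted maximum is standard, see for instance \cite{DR}. Our contribution is the form of the decay estimate in Lemma \ref{key} and the shorter proof that it allows. We do not treat the singular equations discussed in \cite[Section 6]{Mal}.

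\medskip

Section \ref{secprelim} fixes the setting and Section \ref{secdecay} proves the decay estimate. The mass of a bubble is computed in Section \ref{secbubble}, and both theorems are proved in Section \ref{secglobal}.

\begin{notation}
We write $d$ for the distance on $M$, $D$ for the diameter and $B_r(x)$ for open metric balls. Averages with respect to $dV_g$ are denoted by $\fint$, and $\bar u:=\fint_Mu$. Constants $C$ may depend on $(M,g)$, on $h$ and on the given sequence, but not on $n$ or on any point or radius. Further dependence is shown by subscripts.
\end{notation}

\section{Green potential and concentration radius}\label{secprelim}

We first recall three standard facts. For $a,z\in M$ and $0<s\le2D$,
\begin{equation}\label{volume}
C^{-1}s^2\le \mathrm{Vol}_g(B_s(a))\le Cs^2,\qquad \int_{B_s(a)}\frac{dV_g(y)}{d(y,z)}\le Cs.
\end{equation}

Next, let $G$ be the Green's function, defined by $-\Delta_gG(\cdot,z)=\delta_z-1$ and $\int_MG(\cdot,z)\dv=0$. It is symmetric, smooth off the diagonal, and satisfies \cite[Chapter 4]{Aub}
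\begin{equation}\label{green}
\Big|G(x,z)+\frac1{2\pi}\log d(x,z)\Big|\le C,\qquad|\nabla_xG(x,z)|\le\frac C{d(x,z)}.
\end{equation}
In an isothermal chart, where $g=e^\varphi|dx|^2$, we have
\begin{equation}\label{greenchart}
G(x,z)=-\frac1{2\pi}\log|x-z|+H(x,z)\qquad\text{with $H$ smooth,}
\end{equation}
because $(\Delta_x+\Delta_z)H=e^{\varphi(x)}+e^{\varphi(z)}$ in the sense of distributions.

Finally, let $\Omega$ be either $M$ or the Euclidean unit disc. Trudinger's inequality \cite{Tru,Fon} gives $\int_\Omega\exp(p|w-\fint_\Omega w|)\le C_{p,K}$ whenever $1\le p<\infty$ and $\|\nabla w\|_{L^2(\Omega)}\le K$. In particular, $u\mapsto e^u$ is continuous from $H^1(M)$ to $L^p(M)$. Moreover, if $\|\nabla w\|_{L^2(M)}\le K$, then for every ball $B_s(a)$ there is $c\in\R$ such that
\begin{equation}\label{trudinger}
\fint_{B_s(a)}e^{4|w-c|}\le C_K.
\end{equation}
For $s$ less than half the injectivity radius, this is the inequality on the disc, by normal coordinates and the dilation invariance of the Dirichlet integral. For larger $s$ it follows from the inequality on $M$.

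\medskip

In the rest of the paper, $(u_n)_n$ is as in Theorem \ref{quant}. Set
\[
\rho_n:=\lambda_nhe^{u_n},\qquad\mu_n:=\rho_n\dv,\qquad v_n(x):=\int_MG(x,z)\,d\mu_n(z).
\]
The \emph{mass} of a set is its $\mu_n$-measure, so $M$ has mass $\lambda_n\le C$. Each $\rho_n$ belongs to $L^p(M)$ for all $p<\infty$. Hence $v_n\in C^1(M)$ and $-\Delta_gv_n=\rho_n-\lambda_n$, which gives
\[
J_{\lambda_n}'(u_n)[\phi]=\int_M\langle\nabla(u_n-v_n),\nabla\phi\rangle\dv.
\]
Testing with $\phi=u_n-\bar u_n-v_n$, which has mean zero, and using Poincar\'e's inequality, we obtain
\begin{equation}\label{close}
u_n-\bar u_n-v_n\to0\quad\text{in }H^1(M).
\end{equation}
Thus the functions $w_n:=u_n-v_n+\log(\lambda_nh)$ satisfy
\begin{equation}\label{split}
\rho_n=e^{v_n+w_n},\qquad\nabla w_n\to\nabla\log h\quad\text{in }L^2(M).
\end{equation}

We define the \emph{concentration radius} by
\[
\tau_n(x):=\sup\{t\in(0,D]:\mu_n(B_t(x))\le1\}.
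\]
It is positive, and it is $1$-Lipschitz because $B_{t-d(x,y)}(y)\subseteq B_t(x)$. The ball $B_{\tau_n(x)}(x)$ has mass at most $1$. If $\tau_n(x)<D$, then $B_{2\tau_n(x)}(x)$ has mass greater than $1$.

\section{A decay estimate}\label{secdecay}

\begin{lemma}\label{key}
Let $\delta\in(0,1]$, $a\in M$ and $0<r\le s\le2D$, and put
\[
m:=\mu_n(B_r(a)),\qquad E:=\{y\in B_s(a):\tau_n(y)\ge\delta s\}.
\]
Then
\begin{equation}\label{keyestimate}
\mu_n(E)+s\|\rho_n\|_{L^2(E)}\le C_\delta\Big(\frac rs\Big)^{\frac{m-5\pi}{2\pi}}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$. Let $x\in B_r(a)$ and $y\in E$. By \eqref{green},
\begin{align*}
2\pi\big(v(y)-v(x)\big)&\le C+\int_M\log\frac{d(x,z)}{d(y,z)}\,d\mu(z)\\
&=C+\int_M\log\frac{d(x,z)}{\max\{d(y,z),\delta s\}}\,d\mu(z)+\int_{B_{\delta s}(y)}\log\frac{\delta s}{d(y,z)}\,d\mu(z).
\end{align*}
Consider the two integrals on the last line. The quotient in the first is at most $3/\delta$ for every $z$, since $d(x,z)\le d(y,z)+2s$. For $z\in B_r(a)$ it is at most $(3/\delta)(r/s)$, since then $d(x,z)\le2r$. So the first integral is at most $C_\delta+m\log(r/s)$.

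The second integral is over a set of mass at most $1$. Apply Jensen's inequality to the concave function $\log(1+t)$, placing the missing mass at $t=0$. This bounds the integral by $\log F(y)$, where
\[
F(y):=1+\int_M\frac s{d(y,z)}\,d\mu(z).
\]
Note that $\fint_{B_s(a)}F\le C$ by \eqref{volume}. As $F\ge1$ and $2\pi\ge4$, we have shown that
\begin{equation}\label{comparison}
e^{v}\le C_\delta\Big(\frac rs\Big)^{\frac m{2\pi}}F^{1/4}\inf_{B_r(a)}e^{v}\qquad\text{on }E.
\end{equation}

By \eqref{split}, we may choose $c$ so that \eqref{trudinger} holds for $w$ on $B_s(a)$, with a constant independent of $n$. Average the identity $v+c=\log\rho+\frac14\log e^{4(c-w)}$ over $B_r(a)$. Jensen's inequality and \eqref{volume} give
\[
\inf_{B_r(a)}e^{v+c}\le\Big(\fint_{B_r(a)}\rho\Big)\Big(\fint_{B_r(a)}e^{4(c-w)}\Big)^{1/4}\le\frac C{r^2}\Big(\frac{s^2}{r^2}\Big)^{1/4}=\frac C{s^2}\Big(\frac rs\Big)^{-5/2}.
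\]
Together with \eqref{comparison}, this yields
\[
\rho=e^{v+c}e^{w-c}\le\frac{C_\delta}{s^2}\Big(\frac rs\Big)^{\frac{m-5\pi}{2\pi}}F^{1/4}e^{w-c}\qquad\text{a.e. on }E.
\]
Both $F^{1/4}$ and $e^{w-c}$ have $L^4(B_s(a))$-norm at most $Cs^{1/2}$, so their product has $L^2(B_s(a))$-norm at most $Cs$. This proves the bound on $s\|\rho\|_{L^2(E)}$. Finally, $\mu(E)\le Cs\|\rho\|_{L^2(E)}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Quantization in a single bubble}\label{secbubble}

\begin{defin}\label{bubble}
A sequence $(x_n)_n\subseteq M$ is a \emph{bubble}, with radii $r_n:=\tau_n(x_n)$, if $r_n\to0$ and, for every $R>0$,
\[
\tau_n\ge r_n/2\quad\text{on }B_{Rr_n}(x_n)\quad\text{for all large }n.
\]
\end{defin}

\begin{prop}\label{mass}
Let $(x_n)_n$ be a bubble. Along a subsequence, $x_n$ converges, the limit
\[
m(R):=\lim_{n\to\infty}\mu_n(B_{Rr_n}(x_n))
\]
exists for every integer $R\ge2$, and $m(R)\to8\pi$ as $R\to\infty$.
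\end{prop}

\begin{proof}
By a diagonal argument we may assume that $x_n$ converges and that the limits exist. Since $m(R)$ is nondecreasing and $1\le m(R)\le\lambda$, it has a finite limit $m_\infty\ge1$.

Fix an isothermal chart around $\lim x_n$, and a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix an integer $R\ge4$. For large $n$, define in the chart the vector field
\[
X_n(x):=\chi\Big(\frac{d(x,x_n)}{Rr_n}\Big)(x-x_n),
\]
and extend it by zero. It is smooth and vanishes outside $S_n:=B_{2Rr_n}(x_n)$. Moreover $|X_n|\le CRr_n$, and $X_n$ is $C$-Lipschitz in the chart, with $C$ independent of $R$.

We have $\rho_n\in W^{1,1}(M)$ and $\nabla\rho_n=\rho_n\nabla(v_n+w_n)$. Integration by parts gives
\begin{equation}\label{parts}
\int_M\operatorname{div}_gX_n\,d\mu_n+\int_M\langle X_n,\nabla v_n\rangle\,d\mu_n=-\int_M\langle X_n,\nabla w_n\rangle\,d\mu_n.
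\end{equation}
Lemma \ref{key} with $a=x_n$, $r=s=2Rr_n$ and $\delta=1/(4R)$ shows that $r_n\|\rho_n\|_{L^2(S_n)}\le C_R$ for large $n$. Hence the right-hand side of \eqref{parts} is at most $C_R\|\nabla w_n\|_{L^2(S_n)}$ in absolute value. This tends to zero, because $\nabla w_n$ converges in $L^2(M)$ and the area of $S_n$ tends to zero.

We now insert the definition of $v_n$ in \eqref{parts} and use the symmetry of $G$. The integrals converge absolutely by \eqref{green}, since $\rho_n\in L^3(M)$. We obtain
\begin{equation}\label{pohozaev}
\int_M\operatorname{div}_gX_n\,d\mu_n=\frac1{4\pi}\int_M\int_MK_n(x,z)\,d\mu_n(x)\,d\mu_n(z)+o(1),
\end{equation}
where
\[
K_n(x,z):=-2\pi\big(\langle X_n(x),\nabla_xG(x,z)\rangle+\langle X_n(z),\nabla_zG(x,z)\rangle\big).
\]

Let $U_n:=B_{Rr_n}(x_n)$ and $V_n:=B_{R^2r_n}(x_n)$, so that $U_n\subseteq S_n\subseteq V_n$. For $x\ne z$ in $V_n$ we have, in the chart and by \eqref{greenchart},
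\[
\operatorname{div}_gX_n=\operatorname{div}X_n+O(Rr_n),\qquad K_n(x,z)=\frac{(X_n(x)-X_n(z))\cdot(x-z)}{|x-z|^2}+O(Rr_n).
\]
These two quantities are thus bounded by $C$ for $x,z\in V_n$ and $n$ large. For $x,z\in U_n$ they equal $2+o(1)$ and $1+o(1)$ respectively. Outside $V_n\times V_n$, the kernel vanishes unless one point lies in $S_n$ and the other outside $V_n$. In that case $d(x,z)\ge R^2r_n/2$, so $|K_n|\le C/R$ by \eqref{green}. Letting $n\to\infty$ in \eqref{pohozaev}, we find
\[
\Big|2m(R)-\frac{m(R)^2}{4\pi}\Big|\le C\big(m(R^2)-m(R)\big)+\frac CR.
\]
As $R\to\infty$ this gives $m_\infty^2=8\pi m_\infty$, and therefore $m_\infty=8\pi$.
\end{proof}

\section{Global quantization and proof of Theorems \ref{main} and \ref{quant}}\label{secglobal}

Theorem \ref{quant} follows from the three steps below. Given $j\ge0$ bubbles $(x_{i,n})_n$ with radii $r_{i,n}$, we write $d_n(y):=\min_{1\le i\le j}d(y,x_{i,n})$, with the convention $d_n\equiv D$ if $j=0$.

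\begin{step}
Along a subsequence, there are $j\ge0$ bubbles and $\delta\in(0,1]$ such that
\begin{gather}
\frac{d(x_{i,n},x_{l,n})}{r_{i,n}+r_{l,n}}\to\infty\qquad\text{for }i\ne l,\label{separation}\\
\tau_n\ge2\delta\,d_n\qquad\text{on }M.\label{exhaustion}
\end{gather}
\end{step}

\begin{proof}
Start with the empty family, and suppose that $j$ bubbles satisfying \eqref{separation} have been chosen. Let $y_n$ maximize the continuous function $d_n/\tau_n$, and put $t_n:=\tau_n(y_n)$. If the maxima are bounded, then \eqref{exhaustion} holds and we stop.

Otherwise, pass to a subsequence along which $t_n/d_n(y_n)\to0$. Then $t_n\to0$. For fixed $R$, large $n$ and $y\in B_{Rt_n}(y_n)$, maximality gives
\[
\tau_n(y)\ge t_n\frac{d_n(y)}{d_n(y_n)}\ge t_n\Big(1-\frac{Rt_n}{d_n(y_n)}\Big)\ge\frac{t_n}2,
\]
so $(y_n)_n$ is a bubble. For each $i\le j$ we have $d(y_n,x_{i,n})/t_n\to\infty$. We also have $d(y_n,x_{i,n})/r_{i,n}\to\infty$. Indeed, if $d(y_n,x_{i,n})<Rr_{i,n}$ along a subsequence, Definition \ref{bubble} would give $t_n\ge r_{i,n}/2\ge d_n(y_n)/(2R)$, a contradiction. Thus we can add $(y_n)_n$ to the family and keep \eqref{separation}.

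For large $n$ the balls $B_{2r_{i,n}}(x_{i,n})$ are disjoint and each has mass greater than $1$. The process therefore stops with $j\le\lambda$.
\end{proof}

\begin{step}
If $j=0$, then a subsequence of $(u_n)_n$ converges in $H^1(M)$ to a classical solution of \eqref{meanfield}.
\end{step}

\begin{proof}
Apply Lemma \ref{key} with $r=s=2D$. By \eqref{exhaustion} we have $E=M$, so $\rho_n$ is bounded in $L^2(M)$ and $v_n$ is bounded in $H^2(M)$. By Rellich's theorem and \eqref{close}, $u_n-\bar u_n$ converges in $H^1(M)$ along a subsequence. By \eqref{normalization}, the numbers $\bar u_n=-\log\int_Mhe^{u_n-\bar u_n}\dv$ converge as well. So $u_n$ converges in $H^1(M)$ to a critical point $u$ of $J_\lambda$. Since $e^u\in L^p(M)$ for all $p<\infty$, the $L^p$ and Schauder estimates show that $u\in C^2(M)$.
\end{proof}

\begin{step}
If $j\ge1$, then \eqref{diracs} holds along a subsequence.
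\end{step}

\begin{proof}
Apply Proposition \ref{mass} to each bubble, and denote the resulting limit points and masses by $x_i$ and $m_i(R)$. Let $R$ be an integer so large that $m_i(R)>7\pi$ for all $i$, and set
\[
\Omega_n:=M\setminus\bigcup_{i=1}^jB_{R^2r_{i,n}}(x_{i,n}).
\]
Take $y\in\Omega_n$ and let $x_{i,n}$ be a centre nearest to $y$. There is an integer $k\ge1$ such that $s:=2^kR^2r_{i,n}$ satisfies $s/2\le d_n(y)<s$. Then $s\le2D$, and $\tau_n(y)\ge\delta s$ by \eqref{exhaustion}. Hence $\Omega_n$ is covered by the sets $E$ of Lemma \ref{key} corresponding to
\[
a=x_{i,n},\qquad r=Rr_{i,n},\qquad s=2^kR^2r_{i,n}\le 2D\qquad(1\le i\le j,\ k\ge1).
\]
For large $n$ each $B_{Rr_{i,n}}(x_{i,n})$ has mass at least $7\pi$, so the exponent in \eqref{keyestimate} is at least $1$. Therefore
\[
\mu_n(\Omega_n)\le\sum_{i=1}^j\sum_{k\ge1}\frac{C_\delta}{2^kR}=\frac{jC_\delta}R.
\]
The balls $B_{R^2r_{i,n}}(x_{i,n})$ shrink to the points $x_i$, and by \eqref{separation} they are disjoint for large $n$. Consequently, for every $\phi\in C(M)$,
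\[
\limsup_{n\to\infty}\Big|\int_M\phi\,d\mu_n-\sum_{i=1}^jm_i(R^2)\phi(x_i)\Big|\le\frac{jC_\delta}R\|\phi\|_{L^\infty}.
\]
Letting $R\to\infty$ proves \eqref{diracs}, and completes the proof of Theorem \ref{quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{quant}, with $\lambda_n=\lambda$, to an arbitrary subsequence of $(u_n)_n$. Alternative \eqref{diracs} would give $\lambda=8\pi j$, which is excluded. So every subsequence has a further subsequence converging in $H^1(M)$ to a classical solution of \eqref{meanfield}. In particular $(u_n)_n$ is precompact, and hence bounded, in $H^1(M)$.
\end{proof}

\end{document}
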